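\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\CP}{\mathbb CP}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\ob}{ob}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{q}[thm]{Question}
\newtheorem{const}[thm]{Construction}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Corank 2 vector bundles via the Chern character]{Enumerating corank 2 vector bundles on odd complex projective spaces via the Chern character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

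\begin{abstract}
We give a short proof of Hu and Opie's count of the rank $n$ complex topological vector bundles in a given $K$-theory class on $\CP^{n+2}$, for $n$ odd. The count is a single greatest common divisor, which we obtain from one Chern character calculation, for all primes and all odd $n\geq 3$ at once.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Complex vector bundles of large rank on a finite complex $X$ are classified by $K$-theory. Once the rank drops below half the dimension of $X$, a $K$-theory class may contain no bundle of that rank, or several. For $h\in\widetilde K^0(X)$, let $\Vect^h_n(X)$ denote the set of isomorphism classes of rank $n$ complex topological vector bundles with reduced class $h$.

\begin{q}\label{q:1}
When is $\Vect^h_n(X)$ non-empty, and what is its size?
\end{q}

Hu and Opie recently settled Question~\ref{q:1} for $X=\CP^{n+2}$ and $n$ odd. The purpose of this paper is to give a simpler proof of their theorem, which we state in closed form.

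\begin{thmx}[Hu--Opie \cite{HO}]\label{thm:main}
Let $n\geq 3$ be odd, let $h\in \widetilde K^0(\CP^{n+2})$, and regard the Chern classes $c_i=c_i(h)$ as integers. Then $h$ has a rank $n$ representative if and only if $c_{n+1}=c_{n+2}=0$. In that case,
\[
\#\Vect^h_n(\CP^{n+2})=\gcd\Big(12,\ \frac{n+3}{2},\ 4c_1,\ 2c_1+c_2\Big).
\]
\end{thmx}

Evaluating the formula on each residue class of $n$ modulo $24$ gives Figure~\ref{table:1}, which is the form of the answer found in \cite{HO}.

\begin{figure}[h]
\centering
\textbf{The count in Theorem~\ref{thm:main}, by residue class.}
{\small\renewcommand{\arraystretch}{1.3}
\[
\begin{array}{c|cccccc}
\hline
n \bmod 24 & 7,11,19,23 & 1,17 & 3,15 & 5,13 & 9 & 21\\
\hline
(12,\frac{n+3}{2}) & 1&2&3&4&6&12\\
\#\Vect^h_n & 1 & (2,c_2) & (3,c_1,c_2) & (4,2c_1+c_2) & (6,2c_1,c_2) & (12,4c_1,2c_1+c_2)\\
\hline
\end{array}
\]}
\caption{Parentheses denote greatest common divisors.}\label{table:1}
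\end{figure}

Our approach is as follows. Given one rank $n$ representative of $h$, all of them are classified by sections of a bundle $E\to\CP^{n+2}$ whose fiber $Q$ has just three cells besides its basepoint. Homotopy classes of sections form a quotient of the cyclic group $\pi_{2n+4}Q$, and the relations are the obstructions to extending sections over the top cell of $S^1\times\CP^{n+2}$. Since $n$ is odd, these obstructions are detected by the complex $e$-invariant. Moreover, $E$ is fiberwise a Thom space, so they can be read off from the Chern character of a Thom class.

Unstable bundles on projective spaces were studied in rank $2$ by Atiyah--Rees \cite{AR} and by Switzer \cite{Switzer}, who used the $e$-invariant. Opie treated rank $3$ on $\CP^5$ \cite{Opie3} and corank $1$ \cite{Opie1}. Hu treated stably trivial bundles of coranks $1$ and $2$, using Weiss calculus to reduce to stunted projective spectra \cite{Hu}. The bundle $E$ is a twisted counterpart of that reduction.

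The proof in \cite{HO} builds Moore--Postnikov towers at the primes $2$ and $3$. It needs a further tower and $\Z/4$-cohomology when $n\equiv5\pmod 8$, and it takes as input the enumerations of \cite{Hu,Opie1} and tables of homotopy groups of unitary groups. The proof below uses none of these, and involves no localization or spectral sequence. Beyond elementary obstruction theory and $K$-theory, it relies only on the classical facts stated in Section~\ref{prelim}.

\begin{rmk}
The techniques we use are old; what is new is their application to this count. Enumerating bundles on $X$ by working over $S^1\times X$ goes back to James--Thomas \cite{JT}, and is also part of \cite{HO}, as is the reduction to the top cell. The space $Q$ is due to James \cite{James}, and its description as a Thom space to Atiyah \cite{Atiyah}. The $K$-theory of such spaces was applied to complex Stiefel manifolds by Atiyah--Todd \cite{AT} and Adams--Walker \cite{AW}. The idea of computing the top-cell obstruction of a frame field in $K$-theory is that of Atiyah--Dupont \cite{AD} and Crabb--Steer \cite{CS}.
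\end{rmk}

\subsection{Outline}
Section~\ref{prelim} states the background results. In Section~\ref{structure}, we construct $E$, prove the existence part of Theorem~\ref{thm:main}, and express the count as the index of a subgroup of $\pi_{2n+4}Q$. Section~\ref{computation} determines that subgroup.

\subsection{Notations and conventions}
\begin{itemize}
\item The integer $n\geq 3$ is odd. We put $X=\CP^{n+2}$, $X'=\CP^{n+1}$, and $M=S^1\times X$.
\item Cohomology is integral, except that Chern characters take values in rational cohomology. The Chern character on $K^1$ is defined by suspension.
\item The classes $t\in H^2X$ and $x\in H^2\CP^2$ are the first Chern classes of $O(1)$, and $\sigma$ generates $H^1S^1$. Pullbacks along projections are omitted from the notation.
\item We put
\[
N=\frac{n(3n+1)}{2},\qquad d=\gcd\Big(12,\frac{n+3}{2}\Big).
\]
Since $N-\frac{n+3}{2}=\frac{3(n^2-1)}{2}$ is divisible by $12$, and $3n+1=6\cdot\frac{n+3}{2}-8$, we have
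\begin{equation}\label{eq:d}
d=\gcd(12,N),\qquad 3n+1\equiv 4\pmod d.
\end{equation}
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Stable stems and the $e$-invariant}\label{stems}
The first three stable stems are
\[
\pi_1^s=\Z/2\{\eta\},\qquad \pi_2^s=\Z/2\{\eta^2\},\qquad \pi_3^s=\Z/24\{\nu\},
\]
where $\eta$ and $\nu$ are the Hopf maps, $\eta^3=12\nu$, and $\eta$ is detected by $\Sq^2$ \cite{Toda}. The complex $e$-invariant of $\nu$ is $\pm1/12$. We use this in the following form.

\begin{thm}[{\cite[Section 7]{Adams}}]\label{thm:e}
Let $\varphi\colon S^{2n+4}\to S^{2n+1}$ represent $k\nu$. Let $\iota$ and $\omega$ generate the cohomology of the mapping cone $C_\varphi$ in degrees $2n+1$ and $2n+5$. If $\zeta\in K^1(C_\varphi)$ and $\ch\zeta=\iota+\epsilon\,\omega$, then $\epsilon\equiv\pm k/12\pmod\Z$.
\end{thm}

\subsection{Chern characters}
A complex vector bundle with Chern roots $y_i$ and cohomology Thom class $\tau$ has a $K$-theory Thom class with Chern character $\tau\prod_i(e^{y_i}-1)/y_i$. Also, $K^1(X)=0$, and $\ch K^0(X)$ has $\Z$-basis $(e^t-1)^j$ for $0\leq j\leq n+2$. For these facts, see \cite[Chapters IV and V]{Karoubi}. From $\log\frac{e^y-1}{y}=\frac y2+\frac{y^2}{24}+\cdots$ we obtain
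\begin{equation}\label{eq:todd}
\prod_i\frac{e^{y_i}-1}{y_i}=1+\frac12\sum_i y_i+\frac1{24}\bigg(3\Big(\sum_i y_i\Big)^2+\sum_i y_i^2\bigg)+\cdots.
\end{equation}

\begin{lemma}\label{lem:M}
If $\xi\in K^1(M)$ and $\ch\xi=\sigma(at^n+a't^{n+1}+a''t^{n+2})$, then $a''\equiv Na/12\pmod\Z$.
\end{lemma}
\begin{proof}
Since $\ch K^1(M)=\sigma\cdot\ch K^0(X)$, there are integers $l,l'$ with
\[
\ch\xi=\sigma\big(a(e^t-1)^n+l(e^t-1)^{n+1}+l'(e^t-1)^{n+2}\big).
\]
By \eqref{eq:todd} with all $y_i=t$, we get $a''=\frac{N}{12}a+\frac{n+1}{2}l+l'$. The last two terms are integers.
\end{proof}

\subsection{Stiefel manifolds}
Write $\PP(-)$ for the space of lines in a complex vector space, and put
\[
Q=S^1\wedge\big(\PP(\C^n\oplus\C^3)/\PP(\C^n)\big)=S^{2n+1}\cup e^{2n+3}\cup e^{2n+5}.
\]
For $z\in S^1$ and a line $\ell\subset\C^n\oplus \C^3$, let $\rho(z,\ell)\in U(n+3)$ act by $z$ on $\ell$ and trivially on $\ell^\perp$.

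\begin{thm}[{\cite{James}, \cite[Chapter IV]{SE}}]\label{thm:james}
The induced map $\rho\colon Q\to U(n+3)/U(n)$ is the inclusion of a subcomplex, and all remaining cells have dimension at least $4n+4$. In particular, $\rho$ is $(4n+3)$-connected.
\end{thm}

For $g\in U(n)$ we have $\rho(z,g\ell)=g\rho(z,\ell)g^{-1}$. So $\rho$ is $U(n)$-equivariant, where $U(n)$ acts on $U(n+3)/U(n)$ by left multiplication.

\section{Preliminary results}\label{structure}

We begin with the bundle $E$ and the classes that it carries.

\begin{const}\label{const:E}
Let $V$ be a rank $n$ Hermitian bundle on $X$, with Chern classes $c_it^i$. Let $E\to X$ be the associated bundle with fiber $Q$, and let $s_0$ be its section of basepoints.

A line in $V_y\oplus\C^3$ that is not contained in the fiber $V_y$ is the graph of a unique linear map from a line in $\C^3$ to $V_y$. Hence $E/s_0(X)$ is the suspension of the Thom space of $V\boxtimes O(1)$ over $X\times\CP^2$. Suspending the classes $x^j\tau$ and the $K$-theory Thom class, and pulling back to $E$, we obtain
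\[
u_j\in H^{2n+1+2j}E\quad(j=0,1,2),\qquad \kappa\in K^1(E).
\]
The classes $u_j$ vanish on $s_0(X)$ and restrict to a basis of $\widetilde H^*Q$ on each fiber.
\end{const}

\begin{lemma}\label{lem:ch}
Through degree $2n+5$,
\[
\ch\kappa=u_0+\frac{c_1tu_0+nu_1}{2}+\frac{(2c_1^2-c_2)t^2u_0+(3n+1)c_1tu_1+Nu_2}{12}.
\]
\end{lemma}
\begin{proof}
The Chern roots $y_i$ of $V\boxtimes O(1)$ are obtained by adding $x$ to those of $V$. Thus
\[
\sum_i y_i=c_1t+nx,\qquad \sum_i y_i^2=(c_1^2-2c_2)t^2+2c_1tx+nx^2.
\]
Substitute these into \eqref{eq:todd}.
\end{proof}

The low homotopy groups of $Q$ are classical. We derive them here because we need their generators.

\begin{lemma}\label{lem:Q}
The space $Q$ is $2n$-connected, and:
\begin{enumerate}
\item $\pi_{2n+1}Q\cong\Z$, and $u_0$ takes the value $1$ on a generator;
\item $\pi_{2n+2}Q=0$;
\item $\pi_{2n+3}Q\cong\Z$, and $u_1$ takes the value $2$ on a generator;
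\item $\pi_{2n+4}Q\cong\Z/d$, generated by $\nu$ on the bottom cell.
\end{enumerate}
\end{lemma}
\begin{proof}
The connectivity and (1) are clear from the cell structure. All four groups are stable, since $2n+4\leq 4n$. As $n$ is odd, $\Sq^2u_0=nu_1$ is nonzero in $H^*(Q;\Z/2)$. So the $(2n+3)$-skeleton of $Q$ is $Q'=S^{2n+1}\cup_\eta e^{2n+3}$, and for $j\leq 3$ there are exact sequences
\[
\pi^s_{j-1}\xrightarrow{\ \eta\ }\pi^s_j\longrightarrow\pi_{2n+1+j}Q'\longrightarrow\pi^s_{j-2}\xrightarrow{\ \eta\ }\pi^s_{j-1}.
\]
By Section~\ref{stems}, these give (2), (3), and $\pi_{2n+4}Q'=\Z/12\{\nu\}$.

Up to homotopy, the top cell of $Q$ is therefore attached by a map $\varphi\colon S^{2n+4}\to S^{2n+1}$ representing some $k\nu$. This gives a map $C_\varphi\to Q$ of degree one on the bottom and top cells. Regard $Q$ as a fiber of $E$, say for $V$ trivial. By Lemma~\ref{lem:ch}, the pullback of $\kappa$ to $C_\varphi$ has Chern character $\iota+\frac N{12}\omega$. Theorem~\ref{thm:e} gives $k\equiv\pm N\pmod{12}$, and (4) follows from \eqref{eq:d}.
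\end{proof}

Now put $B=BU(n+3)$. The map $B\to BU$ is $(2n+7)$-connected and $\dim X=2n+4$, so the mapping space $B^X$ satisfies
\begin{equation}\label{eq:stable}
\pi_0(B^X)=\widetilde K^0(X),\qquad \pi_1(B^X,h)\cong K^1(X)=0\quad\text{for every }h.
\end{equation}
We may thus regard $h\in\widetilde K^0(X)$ as a map $X\to B$, to be lifted along the fibration $BU(n)\to B$ with fiber $U(n+3)/U(n)$.

\begin{prop}\label{prop:exist}
The set $\Vect^h_n(X)$ is non-empty if and only if $c_{n+1}(h)=c_{n+2}(h)=0$.
\end{prop}
\begin{proof}
The condition is clearly necessary. Assume that it holds, and replace $BU(n)\to B$ by an inclusion. We deform $h$ into $BU(n)$ one cell at a time. If $h(\CP^{j-1})\subset BU(n)$, then the obstruction on the $2j$-cell is its class
\[
\theta\in\pi_{2j}(B,BU(n))\cong\pi_{2j-1}Q,
\]
where the isomorphism comes from Theorem~\ref{thm:james}. By Lemma~\ref{lem:Q}, this group is zero for $j\leq n$, and is $\Z$ for $j=n+1,n+2$.

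In the last two cases, the $j$-th universal Chern class lifts to $H^{2j}(B,BU(n))$. Evaluating the lift gives a homomorphism $\pi_{2j}(B,BU(n))\to\Z$ that sends $\theta$ to $c_j(h)=0$. This homomorphism is nonzero, since a generator of $\pi_{2j}B=\widetilde K^0(S^{2j})$ has nonzero $j$-th Chern class. It is therefore injective, and $\theta=0$.
\end{proof}

For the rest of the paper, fix a rank $n$ representative $V$ of $h$, and let $E$ be as in Construction~\ref{const:E}. The manifold $M=S^1\times X$ is obtained by attaching one $(2n+5)$-cell to
\[
M'=(S^1\times X')\cup(\{1\}\times X).
\]

\begin{defn}
A \emph{loop} is a map $\lambda\colon M'\to E$ over $X$ that equals $s_0$ on $\{1\}\times X$. Equivalently, it is a loop based at $s_0$ in the space of sections of $E|_{X'}$. We write $\ob(\lambda)\in\pi_{2n+4}Q$ for the obstruction to extending $\lambda$ to a map $M\to E$ over $X$.
\end{defn}

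Since $X$ and $Q$ are simply connected, no basepoints or local coefficients intervene. The obstruction is additive under concatenation of loops, so its values form a subgroup $I\subset\pi_{2n+4}Q$.

\begin{prop}\label{prop:coker}
There is a bijection $\Vect^h_n(X)\cong(\pi_{2n+4}Q)/I$.
\end{prop}
\begin{proof}
The fiber of $BU(n)^X\to B^X$ over $h$ is the space of sections of the bundle associated to $V$ with fiber $U(n+3)/U(n)$. By \eqref{eq:stable}, its set of components is $\Vect^h_n(X)$. The equivariant map $\rho$ sends $E$ into this bundle, and is $(4n+3)$-connected on each fiber. Since $4n+3>\dim X$, it identifies $\Vect^h_n(X)$ with the set of homotopy classes of sections of $E$.

We have $\pi_{2j}Q=0$ for $j\leq n+1$, so every section is homotopic to one that equals $s_0$ on $X'$. Up to homotopy relative to $X'$, such sections are the sections $s_\alpha$ obtained by altering $s_0$ on the top cell by an element $\alpha\in\pi_{2n+4}Q$. Any homotopy from $s_\alpha$ to $s_\beta$ restricts over $X'$ to a loop. Conversely, the obstruction to extending a given loop $\lambda$ to a homotopy from $s_\alpha$ to $s_\beta$ is $\ob(\lambda)\pm(\alpha-\beta)$. Thus $s_\alpha$ and $s_\beta$ are homotopic exactly when $\alpha-\beta\in I$.
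\end{proof}

\section{Computation of the obstruction}\label{computation}

It remains to determine $I$. Define the \emph{degrees} $(a,b)\in\Z^2$ of a loop $\lambda$ by
\[
\lambda^*u_0=a\,\sigma t^n,\qquad\lambda^*u_1=b\,\sigma t^{n+1}.
\]

\begin{lemma}\label{lem:loops}
There is a loop with $a=1$, and there is a loop with $(a,b)=(0,2)$.
\end{lemma}
\begin{proof}
Outside $\{1\}\times X$, the complex $M'$ has one cell in each of the dimensions $1,3,\dots,2n+3$. We start from the constant loop, which has degrees $(0,0)$, and apply Lemma~\ref{lem:Q}. For the first loop, alter the map on the $(2n+1)$-cell by the generator of $\pi_{2n+1}Q$. The result extends over the $(2n+3)$-cell because $\pi_{2n+2}Q=0$. For the second, alter the constant loop only on the $(2n+3)$-cell, by the generator of $\pi_{2n+3}Q$.
\end{proof}

The next proposition is the main step. If $\lambda$ extended over $M$, we could apply Lemma~\ref{lem:M} to $\lambda^*\kappa$ and obtain a congruence. In general, that congruence fails by the $e$-invariant of the obstruction.

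\begin{prop}\label{prop:ob}
If a loop $\lambda$ has degrees $(a,b)$, then
\[
\ob(\lambda)=\pm\big((2c_1^2-c_2)a+4c_1b\big)\nu\ \in\ \pi_{2n+4}Q=\Z/d\{\nu\}.
\]
\end{prop}
\begin{proof}
By Lemma~\ref{lem:Q}, $\ob(\lambda)=k\nu$ for some integer $k$. Let $\varphi\colon S^{2n+4}\to S^{2n+1}$ represent $k\nu$, and let $\psi\colon S^{2n+4}\to M'$ be the attaching map of the top cell of $M$. Form the double mapping cylinder
\[
Z=S^{2n+1}\cup_\varphi\big(S^{2n+4}\times[0,1]\big)\cup_\psi M',
\]
with its two quotient maps
\[
p\colon Z\to Z/S^{2n+1}=M,\qquad q\colon Z\to Z/M'=C_\varphi.
\]

\emph{Step 1: $\lambda$ extends over $Z$.} Trivialize the pullback of $E$ to the top cell of $M$ as $D^{2n+5}\times Q$. By the definition of $\ob(\lambda)$, there is a homotopy $G_r\colon S^{2n+4}\to Q$ from $G_0=\varphi$ to the $Q$-coordinate $G_1$ of $\lambda\psi$. Define $f\colon Z\to E$ to be $\lambda$ on $M'$, the map $(v,r)\mapsto(rv,G_r(v))$ on the cylinder, and the inclusion into the fiber $\{0\}\times Q$ on $S^{2n+1}$. Then $f$ covers the composite of $p$ with the projection $M\to X$. In particular, $f^*t=p^*t$.

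\emph{Step 2: classes on $Z$.} Collapsing the sphere $S^{2n+4}\times\{\frac12\}$ gives a map $Z\to M\vee C_\varphi$ whose components are homotopic to $p$ and $q$. The collapsed sphere is even-dimensional, so this map is surjective on odd cohomology and on $K^1$. Moreover, $p^*t\cdot q^*\iota=0$, since the factors come from different wedge summands. In cohomology of degree $2n+5$, the map $p^*$ is bijective and $q^*$ is surjective, for dimension reasons. So we may choose the sign of $\omega$ such that $q^*\omega=p^*(\sigma t^{n+2})$, and this class generates $H^{2n+5}Z\cong\Z$.

We now omit $p^*$ and $q^*$ from cohomology classes. Restricting to $S^{2n+1}$ and to $M'$ determines $f^*u_0$ and $f^*u_1$, and we find that
\[
f^*u_0=\iota+a\,\sigma t^n,\qquad f^*u_1=b\,\sigma t^{n+1},\qquad f^*u_2=m\,\sigma t^{n+2}
\]
for some integer $m$.

\emph{Step 3: the Chern character of $f^*\kappa$.} Since $t\iota=0$, Lemma~\ref{lem:ch} gives
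\[
\ch f^*\kappa=\iota+a\,\sigma t^n+\frac{c_1a+nb}{2}\,\sigma t^{n+1}+\frac{(2c_1^2-c_2)a+(3n+1)c_1b+Nm}{12}\,\sigma t^{n+2}.
\]
On the other hand, Step 2 shows that $f^*\kappa=p^*\xi+q^*\zeta$ for some $\xi\in K^1(M)$ and $\zeta\in K^1(C_\varphi)$. Restricting to $M'$ shows that $\ch\xi$ is $a\,\sigma t^n$ plus terms of higher degree. Restricting to $S^{2n+1}$ shows that $\ch\zeta$ is $\iota$ plus a multiple of $\omega$. By Lemma~\ref{lem:M} and Theorem~\ref{thm:e}, the top coefficient of $\ch f^*\kappa$ is therefore $(Na\pm k)/12$ modulo $\Z$. Hence
\[
(2c_1^2-c_2)a+(3n+1)c_1b+Nm\equiv Na\pm k\pmod{12}.
\]
Reducing modulo $d$ and using \eqref{eq:d} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The existence statement is Proposition~\ref{prop:exist}. For the count, we claim that $I$ is generated by $4c_1\nu$ and $(2c_1^2-c_2)\nu$. By Proposition~\ref{prop:ob}, $I$ lies in the subgroup that they generate. Conversely, the second loop of Lemma~\ref{lem:loops} shows that $I$ contains $8c_1\nu=-4c_1\nu$, and the first then shows that $I$ contains $(2c_1^2-c_2)\nu$. Proposition~\ref{prop:coker} now gives
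\[
\#\Vect^h_n(\CP^{n+2})=\gcd\Big(12,\ \frac{n+3}{2},\ 4c_1,\ 2c_1^2-c_2\Big).
\]
Finally, $(2c_1^2-c_2)+(2c_1+c_2)=2c_1(c_1+1)$ is divisible by $\gcd(12,4c_1)=4\gcd(3,c_1)$. So the last entry may be replaced by $2c_1+c_2$.
\end{proof}

\end{document}
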